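# Reordering eigenvalues and the Schur–Horn theorem for positive compact operators with nonzero kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loreaux and Weiss determined the diagonals of a positive compact operator with infinite dimensional kernel. They deduced this from two theorems valid for kernels of any dimension: $p$-majorization is sufficient, and approximate $p$-majorization is necessary. We give short, self-contained proofs of all three results. For sufficiency, the eigenvalues, zeros included, are listed in a suitable nonmonotone order, after which one classical rotation algorithm produces the required basis. Necessity follows from a single operator inequality. The infinite dimensional Schur–Horn theorem of Kaftal and Weiss, on which the original proof depends, is obtained as a special case.

## 1. Introduction

A real $n$-tuple is the diagonal of a self-adjoint matrix with prescribed eigenvalues exactly when those eigenvalues majorize it. Necessity is due to Schur [11] and sufficiency to Horn [7]. Sufficiency can be proved by constructing the basis one vector at a time, with one plane rotation for each vector, as Chan and Li do in [5]. This procedure also runs for positive compact operators, but the orthonormal sequence it produces may be incomplete. The point of this paper is that completeness can be secured by choosing the order of the eigenvalues.

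Let $H$ be a separable infinite dimensional Hilbert space with a fixed orthonormal basis. Write $\mathcal D$ for the operators diagonal in that basis, $E:B(H)\to\mathcal D$ for the map that erases off-diagonal entries, and $\mathcal U(A)$ for the unitary orbit of $A$. Thus $B\in\mathcal D$ belongs to $E(\mathcal U(A))$ if and only if, for some orthonormal basis $\{f_n\}$, the numbers $\langle Af_n,f_n\rangle$ list the diagonal entries of $B$ with multiplicity, in any order.

**Notation.** The nonnegative null sequences form the cone $c_0^+$, and the nonincreasing ones form $c_0^*$. The positive compact operators are denoted by $K(H)^+$. For $A\in K(H)^+$, the sequence $s(A)\in c_0^*$ lists the strictly positive eigenvalues with multiplicity, followed by zeros if the rank is finite. When the rank is infinite, $s(A)$ says nothing about $\ker A$.

**Definition 1.1.** For $\xi,\eta\in c_0^*$, *majorization* $\xi\prec\eta$ means
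$$\sum_{j=1}^n\xi_j\le\sum_{j=1}^n\eta_j\quad\text{for all }n,\qquad\text{and}\qquad\sum_{j=1}^\infty\xi_j=\sum_{j=1}^\infty\eta_j\in[0,\infty].$$

**Earlier work.** After the trace class results of Gohberg and Markus [6] and of Arveson and Kadison [1], Kaftal and Weiss [8] determined $E(\mathcal U(A))$ for $A\in K(H)^+$ of finite rank or zero kernel. Building on a construction of Markus [10], they apply rotations to the decreasing eigenvalue list $\eta$ to produce a diagonal $\xi$. They show that the resulting co-isometry is unitary exactly under *strong majorization*, that is, when in addition $\liminf_n\sum_{j\le n}(\eta_j-\xi_j)=0$. Otherwise they first decompose $\xi$ and $\eta$ into pairs of subsequences for which strong majorization holds [8, Sections 3–5].

Loreaux and Weiss [9] settled the case of infinite dimensional kernel. Their sufficiency theorem extends [8, Lemma 6.9] from finite to infinite $p$. Its proof fuses selected entries of $\xi$, applies the Kaftal–Weiss theorem, and then separates the fused entries using kernel vectors. Their necessity theorem is proved by an estimate for doubly stochastic matrices.

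Bownik and Jasper [2] later treated compact self-adjoint operators by the diagonal-to-diagonal method of [4]. They recently solved the case of finite dimensional kernel [3], a problem also taken up by Zhao [12]. The solution in [3] takes the results of [8, 9] as known and uses a diagonal-to-diagonal form of the Kaftal–Weiss theorem.

**Contribution of this paper.** Theorems 2.5 and 3.2 and Corollary 3.3 below are the main results of [9], at full strength. The statements are theirs, and the rotation step is that of [5, 8, 10]. The new ingredients are these.

- Under $p$-majorization, the full eigenvalue list can be ordered so that its partial sums satisfy the conditions of strong majorization (Lemma 2.3).
- For any list so ordered, even one that is not monotone and contains zeros, the rotations produce a complete system (Proposition 2.4).

Together they replace both the decomposition into subsequences in [8] and the fusing and separating in [9]. The only outside facts used are the spectral theorem for compact operators and the independence of the trace from the basis. Not even the finite Schur–Horn theorem is assumed.

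## 2. $p$-majorization and reordering (sufficiency)

**Definition 2.1** ([9]). Let $\xi,\eta\in c_0^*$. For an integer $p\ge0$, *$p$-majorization* $\xi\prec_p\eta$ means that $\xi\prec\eta$ and
$$\sum_{j=1}^{n+p}\xi_j\le\sum_{j=1}^n\eta_j\quad\text{for all sufficiently large }n.$$
If this holds for every finite $p$, we write $\xi\prec_\infty\eta$.

Clearly $\xi\prec_p\eta$ implies $\xi\prec_q\eta$ for $q\le p$. In the next definition $\mu$ need not be monotone, and the order of its terms matters.

**Definition 2.2.** For $\xi\in c_0^*$ and $\mu\in c_0^+$, put
$$\delta_n=\sum_{j=1}^n(\mu_j-\xi_j).$$
We call $\mu$ *tight over* $\xi$ if $\delta_n\ge0$ for all $n$ and $\liminf_n\delta_n=0$.

The following lemma is in the spirit of Riemann's rearrangement theorem.

**Lemma 2.3.** *Let $\xi,\eta\in c_0^*$ and $0\le p\le\infty$. If $\xi\prec_p\eta$, then the terms of $\eta$, together with $p$ additional zeros, can be arranged in a sequence that is tight over $\xi$.*

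*Proof.* Choose strictly increasing positive integers $N_m$, one for each integer $1\le m\le p$, such that $\sum_{j\le n+m}\xi_j\le\sum_{j\le n}\eta_j$ for $n\ge N_m$. Form $\mu$ by inserting a zero immediately after each $\eta_{N_m}$. An initial segment of $\mu$ consists of $\eta_1,\dots,\eta_n$ and $m$ inserted zeros, where $m=0$ or $n\ge N_m$. Hence all the $\delta_n$ are nonnegative. If $\xi$ is summable, equality of the total sums gives $\delta_n\to0$, and we are done.

Suppose $\xi$ is not summable. Given $N$, put $\epsilon_N=\sup_{j>N}\mu_j$. We claim that finitely many terms beyond position $N$ can be permuted so that all the $\delta_n$ remain nonnegative and $\delta_n\le\epsilon_N$ for some $n>N$.

Choose $L$ with $\sum_{j\le N+L}\xi_j>1+\sum_{j\le N}\mu_j$. Since $\mu_j\to0$, there are $L$ terms beyond position $N$ whose sum is at most $1$. Moving them to positions $N+1,\dots,N+L$ would make $\delta_{N+L}$ negative. Carry out this move by finitely many exchanges of neighbors beyond position $N$, but stop just before the first exchange that would make some $\delta_n$ negative. Exchanging positions $n$ and $n+1$ changes only $\delta_n$, and changes it by at most $\epsilon_N$. So $0\le\delta_n\le\epsilon_N$ when we stop, which proves the claim.

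Apply the claim repeatedly, each time taking $N$ larger than the preceding $n$ and than all positions disturbed so far. The permutations act on disjoint finite intervals, so together they form a permutation of $\mathbb N$, and no round alters the small $\delta_n$ found in an earlier round. The bounds $\epsilon_N$ are tail suprema of the initial sequence $\mu$, so they tend to zero. The resulting sequence is tight over $\xi$. ∎

**Proposition 2.4.** *Let $A\in K(H)^+$, and let $\{u_j\}$ be an orthonormal basis with $Au_j=\mu_ju_j$. If $\mu$ is tight over $\xi\in c_0^*$, then $H$ has an orthonormal basis $\{f_n\}$ with $\langle Af_n,f_n\rangle=\xi_n$ for all $n$.*

*Proof.* A *stage* consists of a target $\xi\in c_0^*$ and an orthonormal sequence $\{u_j\}$ such that $\langle Au_i,u_j\rangle=0$ for $i\ne j$, and such that the sequence of *values* $\mu_j=\langle Au_j,u_j\rangle$ is tight over $\xi$. The hypothesis provides an initial stage.

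*The rotation step.* Consider a stage with $\xi_1>0$. Since $\mu_1\ge\xi_1$ and $\mu_j\to0$, there is a unique $k\ge1$ with
$$\mu_1,\dots,\mu_k\ge\xi_1>\mu_{k+1}.$$
Write $\xi_1=t\mu_k+(1-t)\mu_{k+1}$ with $0<t\le1$, and set
$$f=\sqrt t\,u_k-\sqrt{1-t}\,u_{k+1},\qquad v=\sqrt{1-t}\,u_k+\sqrt t\,u_{k+1}.$$
Then $\langle Af,f\rangle=\xi_1$. Set $f$ aside and continue with
$$\begin{aligned}
\xi'&=(\xi_2,\xi_3,\dots),\\
u'&=(u_1,\dots,u_{k-1},\ v,\ u_{k+2},\dots),\\
\mu'&=(\mu_1,\dots,\mu_{k-1},\ \mu_k+\mu_{k+1}-\xi_1,\ \mu_{k+2},\dots).
\end{aligned}$$
The sequence $u'$ is orthonormal, has values $\mu'$, and satisfies $\langle Au'_i,u'_j\rangle=0$ for $i\ne j$. For $n<k$ we have $\delta'_n\ge0$, because $\mu_j\ge\xi_1\ge\xi_{j+1}$ for $j<k$. Moreover,
$$\delta'_n=\delta_{n+1}\quad(n\ge k),\qquad\mu'_j=\mu_{j+1}\quad(j>k).\tag{2.1}$$
Thus $\mu'$ is tight over $\xi'$, and we have a new stage.

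Iteration produces vectors $f_1,f_2,\dots$ with the prescribed diagonal entries. After $m$ steps, $f_1,\dots,f_m$ and the current $u_j$ together form an orthonormal basis of $H$. If the current target is ever zero, tightness forces all current values to be zero, and this basis is the one required.

Otherwise the process continues forever. Let $x$ be orthogonal to every $f_n$. We must show that $x=0$. At every stage,
$$x=\sum_j\langle x,u_j\rangle u_j,\qquad\langle Ax,x\rangle=\sum_j\mu_j|\langle x,u_j\rangle|^2.\tag{2.2}$$

*Large values disappear.* Let $\epsilon>0$. Go to a stage whose target has $\xi_1<\epsilon$, and use tightness to choose $n$ so that
$$\xi_1<\epsilon,\qquad\delta_n<\epsilon,\qquad\mu_j<\epsilon\quad(j>n).\tag{2.3}$$
If $k<n$ at this stage, then by (2.1) the next stage satisfies (2.3) with $n-1$ in place of $n$. Since $k\ge1$ always, we eventually reach a stage satisfying (2.3) with $n\le k$. There the summands $\mu_j-\xi_j$ of $\delta_n$ are all nonnegative, so $\mu_j\le\xi_j+\delta_n<2\epsilon$ for $j\le n$. Every value at that stage is therefore below $2\epsilon$, and (2.2) gives $\langle Ax,x\rangle\le2\epsilon\|x\|^2$. Hence $\langle Ax,x\rangle=0$.

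*Zero values move to the left.* In the rotation step, $\mu'_j=0$ implies $u'_j=u_{j+1}$. Indeed, $j<k$ is impossible, and $j>k$ is immediate. If $j=k$, then $(\mu_k-\xi_1)+\mu_{k+1}=0$ forces $\mu_k=\xi_1$, so $t=1$ and $v=u_{k+1}$.

By induction, every current vector of value zero after $m$ steps is an original eigenvector with index greater than $m$. Since $\langle Ax,x\rangle=0$, (2.2) places $x$ in the closed span of these vectors. So $x$ is orthogonal to the first $m$ original eigenvectors for every $m$, and $x=0$. ∎

It remains only to account for the zero entries of the diagonal.

**Theorem 2.5** ([9, Theorem 2.4]). *Let $A\in K(H)^+$, $B\in\mathcal D\cap K(H)^+$ and $0\le p\le\infty$. If*
$$s(B)\prec_p s(A)\qquad\text{and}\qquad\dim\ker B\le\dim\ker A\le\dim\ker B+p,$$
*then $B\in E(\mathcal U(A))$.*

*Proof.* Put $\xi=s(B)$ and $\eta=s(A)$. If $B$ has finite rank $N$, then $\sum_j\eta_j=\sum_{j\le N}\xi_j\le\sum_{j\le N}\eta_j$, so $A$ has finite rank too. Then $\xi$ and $\eta$ list all the eigenvalues of $B$ and $A$, and $\eta$ is tight over $\xi$. Proposition 2.4 applies directly.

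Suppose $B$ has infinite rank. Choose a closed subspace $Z\subseteq\ker A$ with $\dim Z=\dim\ker B$ such that the eigenvalues of $A|_{Z^\perp}$ are the terms of $\eta$ together with $q\le p$ additional zeros. This is possible in every case:

- If $A$ has finite rank, take $Z$ of infinite codimension in $\ker A$, and $q=0$.
- If $A$ has infinite rank and $\dim\ker B=\infty$, take $Z=\ker A$, and $q=0$.
- Otherwise any $Z$ of the right dimension works, with $q=\dim\ker A-\dim\ker B$.

Since $\xi\prec_q\eta$, Lemma 2.3 orders an eigenbasis of $A|_{Z^\perp}$ so that its eigenvalues are tight over $\xi$. Proposition 2.4 then gives an orthonormal basis of $Z^\perp$ with diagonal $\xi$. Adjoining an orthonormal basis of $Z$ supplies the zero entries of $B$. ∎

**Remark 2.6** (Orthostochasticity). All the rotations are real, and $Z$ can be taken to be spanned by members of a given eigenbasis. Each new basis vector is then a finite real linear combination of those eigenvectors. In particular the change of basis is a real orthogonal matrix, which recovers [9, Remark 2.5].

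**Example 2.7.** Reordering matters even when $\ker A=0$. Let $\eta_j=1/j$ and $\xi_j=1/(j+1)$, so that $\xi\prec\eta$. Applied to the decreasing list $\eta$, the rotation step returns $u_2,u_3,\dots$ and misses $u_1$. Applied to the list furnished by Lemma 2.3, it returns a basis.

## 3. Approximate $p$-majorization from one inequality (necessity)

**Definition 3.1** ([9]). Let $\xi,\eta\in c_0^*$. For an integer $p\ge0$, *approximate $p$-majorization* $\xi\precsim_p\eta$ means that $\xi\prec\eta$ and, for each $\epsilon>0$,
$$\sum_{j=1}^{n+p}\xi_j\le\sum_{j=1}^n\eta_j+\epsilon\,\eta_{n+1}\quad\text{for all sufficiently large }n.$$
If this holds for every finite $p$, we write $\xi\precsim_\infty\eta$.

As observed in [9], the choice $\epsilon=1$ shows that $\xi\precsim_{p+1}\eta$ implies $\xi\prec_p\eta$. Hence $\precsim_\infty$ and $\prec_\infty$ are the same relation.

The next proof condenses the stochastic matrix estimate of [9] into inequality (3.1). Without the term $tP$, that inequality is a familiar route to Ky Fan's maximum principle.

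**Theorem 3.2** ([9, Proposition 2.1 and Theorem 3.4]). *Let $A\in K(H)^+$ and $B\in E(\mathcal U(A))$. Then $B\in K(H)^+$ and $\dim\ker B\le\dim\ker A$. If $p\in\{0,1,\dots,\infty\}$ is least with $\dim\ker A\le\dim\ker B+p$, then $s(B)\precsim_p s(A)$.*

*Proof.* Let $\{f_i\}$ be an orthonormal basis for which the numbers $d_i=\langle Af_i,f_i\rangle$ are the diagonal entries of $B$. They are nonnegative and tend to zero by compactness, so $B\in K(H)^+$.

Let $P$ be the projection onto $\ker A$. Since $d_i=\|A^{1/2}f_i\|^2$, we have $Pf_i=f_i$ whenever $d_i=0$. Therefore
$$\dim\ker A=\operatorname{Tr}P=\dim\ker B+\sigma,\qquad\text{where }\ \sigma=\sum_{d_i>0}\|Pf_i\|^2.$$
This gives $\dim\ker B\le\dim\ker A$. It also gives $p\le\sigma$, because $p=\sigma$ when $\dim\ker B<\infty$ and $p=0$ otherwise.

Put $\xi=s(B)$ and $\eta=s(A)$. Choose distinct members $g_1,g_2,\dots$ of the basis, including every $f_i$ with $d_i>0$, such that $\langle Ag_j,g_j\rangle=\xi_j$. For $t\ge0$,
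$$A+tP\le(A-tI)_++tI,\tag{3.1}$$
as one checks on an eigenbasis of $A$. Take $t=\eta_{n+1}$, so that $\operatorname{Tr}(A-tI)_+=\sum_{j\le n}\eta_j-nt$. For an integer $r\ge0$, evaluate (3.1) at $g_1,\dots,g_{n+r}$ and add. Bounding the contribution of $(A-tI)_+$ by its trace gives
$$\sum_{j=1}^{n+r}\xi_j\le\sum_{j=1}^n\eta_j+\eta_{n+1}\Big(r-\sum_{j=1}^{n+r}\|Pg_j\|^2\Big).\tag{3.2}$$
The case $r=0$, together with $\sum_j\xi_j=\operatorname{Tr}A=\sum_j\eta_j$, shows that $\xi\prec\eta$. For finite $r\le p$, the expression in parentheses decreases as $n\to\infty$ to a limit that is at most $r-\sigma\le0$. It is thus eventually smaller than any given $\epsilon>0$. So $\xi\precsim_r\eta$ for every finite $r\le p$, as required. ∎

Combining the two theorems gives the characterization for infinite dimensional kernel.

**Corollary 3.3** ([9, Corollary 3.5]). *If $A\in K(H)^+$ has infinite dimensional kernel, then*
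$$\begin{aligned}
E(\mathcal U(A))={}&\{B\in\mathcal D\cap K(H)^+ : \dim\ker B<\infty,\ s(B)\prec_\infty s(A)\}\\
&\sqcup\{B\in\mathcal D\cap K(H)^+ : \dim\ker B=\infty,\ s(B)\prec s(A)\}.
\end{aligned}$$

*Proof.* Apply Theorems 2.5 and 3.2 with $p=\infty$ when $\dim\ker B<\infty$, and with $p=0$ when $\dim\ker B=\infty$. For these two values of $p$, the relations $\prec_p$ and $\precsim_p$ coincide. ∎

**Remark 3.4.** If $\ker A=0$, the same two theorems with $p=0$ show that $E(\mathcal U(A))$ consists of those $B\in\mathcal D\cap K(H)^+$ with $\ker B=0$ and $s(B)\prec s(A)$. This is the theorem of Kaftal and Weiss [8, Proposition 6.6].
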